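\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,fullpage,hyperref}
\usepackage[title]{appendix}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
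\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\EI}{\mathcal{EI}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical varieties and Euler systems over the whole eigenvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Iwasawa cohomology classes of a spherical pair of Shimura varieties give distribution-valued Galois cohomology classes over the entire eigenvariety. Nothing is assumed about the size of $p$, the residual eigensystems or the local geometry of the eigenvariety. For $\GSp_4$ we obtain an Euler system interpolating the Lemma--Flach classes at all classical points of finite slope, critical points included, whose growth in the cyclotomic variable is bounded by the Siegel slope alone. This removes the hypotheses from a theorem of Rockwood and sharpens its growth estimate.
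\end{abstract}

\tableofcontents

\section{Introduction}

Let $H\subset G$ be reductive groups with compatible Shimura data. When a mirabolic subgroup of $H$ has an open orbit on a flag variety of $G$, Loeffler \cite{Loe} turns Iwasawa cohomology classes for $H$ into norm-compatible classes for $G$. Their ordinary parts were put into families by Loeffler, Rockwood and Zerbes \cite{LRZ}, and Rockwood \cite{Roc} went on to treat finite slope. His main theorem interpolates the Lemma--Flach classes of Loeffler--Skinner--Zerbes \cite{LSZ} over a sufficiently small affinoid in a Coleman family for $\GSp_4$. It requires $p>4$ and a specialisation whose $L$-parameter is generic in the sense of \cite{YZ}. The precise version \cite[\S8.3]{Roc} also asks that the residual eigensystem be absent from boundary cohomology, and that the family pass through a non-critical point where the cohomology lies in the middle degree and the weight map is \'etale. The resulting distribution has order $h_\Si+h_\Kl$, the sum of the Siegel and Klingen slopes.

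Here we remove all of these hypotheses and construct a single class over the whole eigenvariety. We lower the order of growth in the cyclotomic variable to $h_\Si$, and we obtain the tame norm relations, with denominators independent of the conductor. The closest results for other groups are those of Loeffler--Zerbes \cite{LZ} for Beilinson--Flach classes in Coleman families, and of Benois--B\"uy\"ukboduk \cite{BB} for Beilinson--Kato classes near possibly critical points of the eigencurve.

In \cite{Roc} the classes are made geometrically trivial by a Hecke operator. This operator exists only locally, and its denominators are controlled by a torsion vanishing theorem. We use no such operator. We represent finite slope cohomology by a complex of Banach modules with a Galois action, and build the distribution on the level of cochains. The obstruction to applying the Abel--Jacobi map is then a Galois-invariant locally analytic distribution, and every such distribution is zero. Denominators are bounded by the open mapping theorem.

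The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{s:setup} we introduce the cochain complexes and their coefficients.
\item In \S\ref{s:branch} we formulate the branching laws that we need, and check them for spherical pairs.
\item In \S\ref{s:complex} we construct the finite slope complexes and the eigenvariety.
\item In \S\ref{s:galois} we prove the general interpolation theorem, Theorem \ref{t:general}.
\item In \S\ref{s:gsp4} we apply it to $\GSp_4$, using a local computation from Appendix \ref{app}. Put $\Gamma=\mathrm{Gal}(\Q(\mu_{p^\infty})/\Q)=\Zp^\times$, and write $(\gamma,x)$ for the coordinates on $\Gamma\times\Zp$.

\begin{theorem}\label{t:intro}
Let $p$ be any prime and $\E$ the eigenvariety of $\GSp_4$ of any neat tame level. Let $W_\E$ be the module of global sections of the coherent sheaf of Galois representations on $\E$ given by overconvergent $H^3$. Fix test data at the bad primes and auxiliary integers $c_1,c_2$, as in \cite{LSZ}. For squarefree $M$ prime to $pc_1c_2$ and to the level, there are classes
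$$\bz_M\in H^1\big(\Q(\mu_M),\DD^{\la}(\Gamma\times\Zp,W_\E)\big)$$
with the following properties.
\begin{enumerate}
\item[(1)] Let $r_1\ge r_2\ge q\ge0$, $0\le r\le r_1-r_2$ and $n\ge1$. In weight $(r_1,r_2)$, the integral of $\gamma^{-q}x^r$ against $\bz_M$ over $(1+p^n\Zp)\times\Zp$ is $U_\Si^{-n}$ times the image of the Lemma--Eisenstein class with parameters $[q,r]$ over $\Q(\mu_{Mp^n})$. There is a similar formula for weights with arbitrary nebentypus at $p$.
\item[(2)] We have $\mathrm{cores}\,\bz_{M\ell}=\mathcal P'_\ell(\ell^{-1}\sigma_\ell^{-1})\,\bz_M$, where $\mathcal P'_\ell$ is the spin Hecke polynomial and $\sigma_\ell$ the arithmetic Frobenius.
\item[(3)] On any affinoid of $\E$ where the Siegel and Klingen slopes are at most $h_\Si,h_\Kl\in\Q_{\ge0}$, the class $\bz_M$ has order $h_\Si$ in $\gamma$ and $h_\Kl$ in $x$, with a bound independent of $M$.
\item[(4)] Consider a classical point whose Galois representation has image with Zariski closure containing $\Sp_4$. Whatever its slope, the sheaf is flat over weight space there, and the map from classical to overconvergent Galois cohomology used in \textup{(1)} is injective.
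\end{enumerate}
\end{theorem}
The precise statements are Theorems \ref{t:interp}, \ref{t:ES} and \ref{t:large}.
\begin{remark}
Restricting $\bz_1$ to a Coleman family and taking the $r$-th moment in $x$ gives a class as in \cite[Theorem 1.1]{Roc}. The condition on the image is used only in (4), which shows that the classical class can be recovered from the family even at a critical point. The orders in (3) are upper bounds. We do not prove that they are attained, and we prove no reciprocity law.
\end{remark}
\end{itemize}

\section{Setup}\label{s:setup}
Fix a prime $p$ and the following data.
\begin{itemize}
\item A Shimura datum with group $\mathcal G$ satisfying Milne's axiom (SV5), and a number field $E$ containing the reflex field. We write $Y(K)$ for the canonical model over $E$ and $\Yb(K)$ for its base change to $\overline\Q$. The letters $E',E''$ denote finite extensions of $E$.
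\item A reductive $\Zp$-model $G$ of $\mathcal G$, opposite parabolics $Q_G=LN$ and $\overline Q_G=L\overline N$, and the parahoric subgroup $J\subset G(\Zp)$ of $Q_G$.
\item A torus quotient $S$ of $L$, and the rigid space $\W$ of characters of $S(\Zp)$. The letter $\V$ denotes an open affinoid or a point of $\W$, with the supremum norm, and $\kappa$ is its tautological character.
\item Elements $\tau_i=\eta_i(p)$ for $1\le i\le k$, where the $\eta_i$ are dominant cocharacters of the centre of $L$ with strictly dominant sum. For $\bn\in\Z_{\ge0}^k$ put $\tau^\bn=\prod\tau_i^{n_i}$. An integer $m$ used as a multi-index means $(m,\dots,m)$.
\item A neat tame level $K^p$. From now on $K=K^pJ$, and $\T$ is the spherical Hecke algebra over $\Zp$ at the good primes different from $p$.
\item An integer $e$. In \S\S\ref{s:setup}--\ref{s:galois} all cohomology is twisted by $\Zp(e)$, and the twist is omitted from the notation.
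\end{itemize}

\subsection{Cochains}
A \emph{coefficient module} is the limit $A=\varprojlim A_s$ of a surjective sequence of discrete $\Zp[J\times G_E]$-modules, each killed by a power of $p$. It defines a sheaf on $Y(K)$, whose cohomology is always taken in the continuous sense of \cite{Jan}. The following lemma is an \'etale form of a standard device, compare \cite[\S2]{NT}.

\begin{lemma}\label{l:cochains}
There is a complex $I^\bullet$ of torsion-free $\Zp$-modules with an action of $\mathcal G(\A_f)\times G_E$, smooth modulo every power of $p$, such that $C^\bullet(A):=\varprojlim(I^\bullet\otimes A_s)^K$ has the following properties.
\begin{enumerate}
\item[(1)] $C^\bullet(A)$ computes $H^\bullet(\Yb(K),A)$, and $C^\bullet(A)^{G_{E'}}$ computes $H^\bullet(Y(K)_{E'},A)$.
\item[(2)] Forgetting the Galois action, $C^\bullet(A)$ is homotopy equivalent, functorially in $A$, to a bounded complex $C^\bullet_{\mathrm{BS}}(A)$ whose terms are finite sums of copies of $A$.
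\end{enumerate}
\end{lemma}
\begin{proof}
By (SV5), the limit $Y_\infty$ of the tower is a $K$-torsor over $Y(K)$. Choose an injective resolution $\mathcal I^\bullet$ of $\Qp/\Zp$ among \'etale sheaves on $Y_\infty$ with a continuous equivariant action of $\mathcal G(\A_f)$. It restricts to an injective resolution on $Y(K)$. Put $D^\bullet=\Gamma(\Yb_\infty,\mathcal I^\bullet)$. The functor $\Gamma(\Yb_\infty,-)$ from sheaves on $Y(K)$ to discrete $K\times G_E$-modules has an exact left adjoint. So each $D^i$ is an injective discrete module, and in particular divisible. Let $I^\bullet$ be the Tate module $T_pD^\bullet$, so that $I^\bullet/p^s=D^\bullet[p^s]$.

Let $A$ be discrete and killed by $p^s$. As an abelian group it is a direct sum of cyclic groups, and the cohomology of $\Yb_\infty$ commutes with direct sums. Hence $\mathcal I^\bullet[p^s]\otimes A$ resolves $A$, and the natural map $I^\bullet\otimes A\to R\Gamma(\Yb_\infty,A)$ is a quasi-isomorphism. Each $D^i[p^s]$ is a direct summand of a coinduced module, hence so is $I^i\otimes A$. The Hochschild--Serre spectral sequence now gives (1) for discrete $A$. Since the functors $A\mapsto(I^i\otimes A)^K$ and $A\mapsto(I^i\otimes A)^{K\times G_{E'}}$ are exact, the general case follows by passing to the limit.

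By Artin's comparison theorem, a finite triangulation of the Borel--Serre compactification of $Y(K)(\mathbb C)$ gives a bounded complex of finite sums of copies of $C^\infty(J,\Qp/\Zp)$ which is quasi-isomorphic to $(D^\bullet)^{K^p}$. Both are bounded below complexes of injective discrete $J$-modules, so they are homotopy equivalent. Applying $D\mapsto\varprojlim(T_pD\otimes A_s)^J$ gives (2).
\end{proof}

If $A$ is a $\Qp$-Banach space with a continuous isometric action of $J$ and unit ball $A^\circ$, put $C^\bullet(A)=C^\bullet(A^\circ)[1/p]$. This is a complex of Banach spaces with a continuous isometric action of $G_E$. Double coset operators act on the complex itself, by the usual finite sums, and commute with $G_E$.

\subsection{Locally analytic function spaces}
Let $A_\V$ be the space of locally analytic $f:J\to\OO(\V)$ such that $f(\overline n\ell g)=\kappa(\ell)f(g)$ for $\overline n\ell\in\overline Q_G\cap J$. Extend $f$ to $\overline N(\Qp)\langle\tau_1,\dots,\tau_k\rangle J$ by making it left invariant under $\overline N(\Qp)$ and the $\tau_i$. Then $J$ and the $\tau_i^{-1}$ act on $A_\V$ by right translation.

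Let $A_{\V,\bn}$ be the space of $f\in A_\V$ such that, for every $g\in J$, the function $\nu\mapsto f(\tau^\bn\nu\tau^{-\bn}g)$ on $N(\Zp)$ belongs to the Tate algebra $\OO(\V)\langle N\rangle$. Its norm is the supremum of the Gauss norms. Throughout, $m$ is an integer so large that $\kappa$ is given by a restricted power series with integral coefficients on the elements of $S$ congruent to $1$ modulo $p^m$.

\begin{lemma}\label{l:an}
Let $\bn\ge m$. Then $A_{\V,\bn}$ is isometric to a finite sum of copies of $\OO(\V)\langle N\rangle$, and $J$ acts on it continuously and isometrically. The map $\tau^{-\bn'}:A_{\V,\bn+\bn'}\to A_{\V,\bn}$ and the inclusion $A_{\V,\bn}\to A_{\V,\bn+\bn'}$ have norm at most $1$, and the inclusion is compact if $\bn'\ge1$.
\end{lemma}
\begin{proof}
Put $t=\tau^\bn$ and fix representatives $\nu_0$ for $tN(\Zp)t^{-1}\backslash N(\Zp)$. Any $g\in J$ can be written $g'\nu_0$, where $t^{-1}g't$ lies in $J$ and reduces into $Q_G$ modulo $p^m$. In the Iwahori decomposition $\nu t^{-1}g't=\overline n(\nu)\ell(\nu)n(\nu)$, the three factors are integral restricted power series in $\nu$, depending continuously on $g'$, and $\ell(\nu)$ is constant modulo $p^m$. The formula
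$$f(t\nu t^{-1}g)=\kappa(\ell(\nu))\,f(t\,n(\nu)\,t^{-1}\nu_0)$$
gives the first assertion. The norm bounds follow from the definition. If $\bn'\ge1$, the inclusion restricts power series to polydiscs of radius at most $1/p$, so it is compact.
\end{proof}

The operators $U_i=[J\tau_i^{-1}J]$ commute, and $U^\bn:=\prod U_i^{n_i}$ equals $[J\tau^{-\bn}J]$. By the lemma,
\begin{equation}\label{e:U}
U^\bn:C^\bullet(A_{\V,m+\bn})\longrightarrow C^\bullet(A_{\V,m})\quad\text{has norm at most }1.
\end{equation}

\section{Locally analytic branching laws}\label{s:branch}
\subsection{Tempered distributions}
Let $\Delta=\Delta_1\times\dots\times\Delta_k$, where $\Delta_i$ is a compact abelian $p$-adic Lie group with a fixed open subgroup $\Delta_i^0\cong\Zp^{d_i}$. Fix a continuous homomorphism $\epsilon:G_E\to\Delta$ \emph{with infinite image}. Let $\CC_\bn$ be the Banach space of functions $\Delta\to\Qp$ which are analytic on the cosets of $\prod p^{n_i}\Delta_i^0$, with Gauss norm $\|\cdot\|_\bn$, and let $\CC^\la=\varinjlim\CC_\bn$. The group $\Delta$ acts by $(a\varphi)(b)=\varphi(a^{-1}b)$, and $G_E$ acts through $\epsilon$.

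For a Fr\'echet representation $W$ of $G_E$, let $\DD^\la(\Delta,W)=\Hom(\CC^\la,W)$ with the diagonal action and its Fr\'echet topology. Here and below $\Hom$ denotes continuous $\Qp$-linear maps.

\begin{definition}
Let $W$ be a Banach space and $\bh\in\Q_{\ge0}^k$. A distribution $\omega$ has \emph{order $\bh$} if there is a constant $C$ with $\|\omega(\varphi)\|\le Cp^{\bh\cdot\bn}\|\varphi\|_\bn$ for all $\bn$ and all $\varphi\in\CC_\bn$. The least such $C$ is the norm of $\omega$, and $\DD_\bh(\Delta,W)$ is the space of these distributions.
\end{definition}
For $\Delta=\Zp$ this is the usual notion \cite[\S II.3]{Col}. Cocycles with values in $\DD_\bh$ are required to be bounded and pointwise continuous. They are then continuous with values in $\DD^\la$, because the maps $\CC_\bn\to\CC_{\bn+1}$ are compact.

Let $P^0_\bh$ be the completion of $\bigoplus_\bn\CC_\bn X^\bn$ for the norm $\|\sum\varphi_\bn X^\bn\|=\max p^{\bh\cdot\bn}\|\varphi_\bn\|_\bn$. The variables $X_i$ act on it through the inclusions between the $\CC_\bn$. Let $P^\bullet_\bh$ be the Koszul complex of $1-X_1,\dots,1-X_k$ on $P^0_\bh$, placed in degrees $[-k,0]$. By construction,
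\begin{equation}\label{e:dual}
\DD_\bh(\Delta,W)=\{\omega\in\Hom(P^0_\bh,W):\omega\circ d=0\}.
\end{equation}

\begin{lemma}\label{l:res}
The complex $P^\bullet_\bh$ is exact in negative degrees, and $dP_\bh^{-1}$ is a topological direct summand of $P^0_\bh$.
\end{lemma}
\begin{proof}
The complex is the completed tensor product of the two-term complexes attached to the $\Delta_i$, and closed subspaces of $\Qp$-Banach spaces are complemented. So we may assume $k=1$, and it suffices to prove $\|f\|\le C\|(1-X)f\|$ for finite sums $f=\sum f_nX^n$.

Put $g_n=f_n-f_{n-1}$, and suppose that $\|g_n\|_n\le p^{-hn}$ for all $n$. From $f_n=-\sum_{i>n}g_i$ we see that the values of $f_n$ are bounded by $p^{-hn}$. Now use $f_n=\sum_{i\le n}g_i$, and identify a coset of $p^n\Delta^0$ with $\Zp^{d_1}$. On this coset the Taylor coefficients of $g_i$ of degree $s\ge h$ are bounded by $p^{-hi-s(n-i)}\le p^{-hn}$. Hence the part of $f_n$ of degree at least $h$ has Gauss norm at most $p^{-hn}$. The remaining part is a polynomial of degree less than $h$ with values bounded by $p^{-hn}$. Its Gauss norm is at most $Cp^{-hn}$, since all norms on the space of such polynomials are equivalent.
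\end{proof}

\subsection{Branching data}
\begin{definition}\label{d:datum}
A \emph{branching datum} consists of a closed subgroup $Q\subset J\times\Delta$ and linear maps $F=F_\V:\CC^\la\to A_\V$, compatible with restriction in $\V$, such that:
\begin{itemize}
\item[(F1)] $gF(\varphi)=F(a\varphi)$ for $(g,a)\in Q$;
\item[(F2)] for each $\V$ and all large $m$, we have $F(\CC_\bn)\subset A_{\V,m+\bn}$ with norm at most $1$, for every $\bn$.
\end{itemize}
Put $\Lambda=\Zp[[(J\times\Delta)/Q]]$, with $G_E$ acting through $\epsilon$, and $H^i_\Iw(E')=H^i(Y(K)_{E'},\Lambda)$.
\end{definition}

For $\varphi\in\CC_\bn$, the continuous function $(g,a)\mapsto gF(a^{-1}\varphi)$ is right $Q$-invariant by (F1). Integrating it gives a continuous $J$-equivariant map $\theta_\varphi:\Lambda\to A_{\V,m+\bn}$. If $z\in C^i(\Lambda)^{G_{E'}}$, then $z(\varphi):=\theta_\varphi(z)\in C^i(A_{\V,m+\bn})$ satisfies
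\begin{equation}\label{e:z}
\|z(\varphi)\|\le\|\varphi\|_\bn,\qquad \sigma z(\varphi)=z(\epsilon(\sigma)\varphi)\quad(\sigma\in G_{E'}).
\end{equation}

\begin{remark}[Spherical pairs]\label{r:sph}
Suppose, as in \cite[\S\S2.4, 7.2]{Roc}, that a mirabolic $Q_H^0\subset H$ has an open orbit on $\overline Q_G\backslash G$ through $u\in N(\Zp)$. Let $\pi:H\to C$ be a torus quotient, and suppose that the stabiliser of $u$ has trivial image in $S$ and in $C$. Then $\overline quh\mapsto(\overline q,\pi(h))$ defines a morphism $(s,\gamma)$ from the open subscheme $U_{\mathrm{sph}}=\overline Q_GuQ_H^0$ to $S\times C$. Take $k=1$ and a continuous homomorphism $C(\Zp)\to\Delta$, and put
$$Q=\{(h,\pi(h)^{-1}):h\in Q_H^0(\Zp)\cap J\},\qquad F(\varphi)(g)=\kappa(s(g))\varphi(\gamma(g)),$$
where $F(\varphi)$ is extended by zero from $J\cap U_{\mathrm{sph}}(\Zp)$. This extension by zero is the one used in \cite[\S3]{Roc}. Property (F1) is clear, and (F2) holds because $\tau^n\nu\tau^{-n}\equiv1\bmod p^n$ identically in $\nu$. When $\Delta$ and $\epsilon$ come from the Shimura variety of $C$, the group $H^i_\Iw(E)$ is the Iwasawa cohomology of the Shimura variety of $G\times C$ at level $Q_H^0(\Zp)\cap J$. It therefore receives the pushforwards of Iwasawa classes for $H$.
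\end{remark}

\section{Complexes of Banach modules}\label{s:complex}
\subsection{Finite slope complexes}
For $\bh\in\Q^k_{\ge0}$, let $\Qp\langle p^\bh X\rangle$ be the ring of functions on the polydisc $|X_i|\le p^{h_i}$. Put
$$R=R_{\V,\bh}=\OO(\V)\hat\otimes\Qp\langle p^\bh X\rangle,\qquad B^\bullet=C^\bullet(A_{\V,m})\hat\otimes\Qp\langle p^\bh X\rangle.$$

\begin{definition}
Let $\K^\bullet=\K^\bullet_{\V,\bh}$ be the total complex of the Koszul complex of $1-X_1U_1,\dots,1-X_kU_k$ on $B^\bullet$. The Koszul degrees are $[-k,0]$, so that $B^\bullet$ is a subcomplex. Put $W^j_{\V,\bh}=H^j(\K^\bullet)$.
\end{definition}

This is a complex of Banach $R$-modules with commuting actions of $\T$ and $G_E$. Taking finite slope parts in this way is in the spirit of \cite{Eme,Fu}. The operator $1-X^\bn U^\bn$ lies in the ideal generated by the $1-X_iU_i$. Hence
\begin{equation}\label{e:htpy}
X^\bn U^\bn\text{ is homotopic to the identity on }\K^\bullet,
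\end{equation}
by a homotopy commuting with $\T$ and $G_E$. By \eqref{e:U} and \eqref{e:htpy}, increasing $m$ changes $\K^\bullet$ by an equivariant homotopy equivalence. We shall therefore increase $m$ freely.

\begin{proposition}\label{p:perfect}
\begin{enumerate}
\item[(1)] $\K^\bullet_{\V,\bh}$ is a perfect complex of $R$-modules. For $\V'\subset\V$ and $\bh'\le\bh$, the map $\K^\bullet_{\V,\bh}\otimes^L_RR_{\V',\bh'}\to\K^\bullet_{\V',\bh'}$ is a quasi-isomorphism.
\item[(2)] The differentials of $\K^\bullet$ have closed image. Thus $W^j_{\V,\bh}$ is a finite Banach $R$-module with a continuous action of $G_E$.
\item[(3)] Put $U=\prod U_i$ and $h=\sum h_i$. Suppose that the Fredholm determinant of $U$ on $C^\bullet_{\mathrm{BS}}(A_{\V,m})$ has a slope $\le h$ factorisation. Then
$$W^j_{\V,\bh}=H^j(\Yb(K),A_{\V,m})^{U\le h}\otimes_{\OO(\V)[X_1,\dots,X_k]}R,$$
where $X_i$ acts as $U_i^{-1}$. In particular, for a point $\kappa$, the space $W^j_{\kappa,\bh}$ is the part of $H^j(\Yb(K),A_{\kappa,m})$ on which each $U_i$ has slope at most $h_i$.
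\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\vartheta=1-X_1\cdots X_kU$. The operator $U$ factors through the map induced by $A_{\V,m}\to A_{\V,m+1}$. By Lemmas \ref{l:cochains}(2) and \ref{l:an}, it is transported to a compact endomorphism of $C^\bullet_{\mathrm{BS}}(A_{\V,m})$. So $\Cone(\vartheta\mid B^\bullet)$ is homotopy equivalent to a finite iterated extension of complexes $[1-v:D\to D]$, with $D$ orthonormalisable over $R$ and $v$ compact.

Write $v=v_0+v_1$, where $\|v_1\|<1$ and $v_0$ has image in a finite free summand $D_0$. Then
$$1-v=\big(1-v_0(1-v_1)^{-1}\big)(1-v_1).$$
The second factor is invertible. The first preserves $D_0$ and is the identity on $D/D_0$. Hence $[1-v]$ is quasi-isomorphic to a complex $[D_0\to D_0]$, and the same factorisation works over $R_{\V',\bh'}$.

Thus $\Cone(\vartheta\mid B^\bullet)$ is perfect and compatible with base change. These properties pass to its Koszul complex, which is $\Cone(\vartheta\mid\K^\bullet)$. By \eqref{e:htpy} this is isomorphic to $\K^\bullet\oplus\K^\bullet[1]$, compatibly with base change.

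(2) Let $Z^j\subset\K^j$ be the cocycles. By (1) there is a continuous surjection $\K^{j-1}\oplus R^s\to Z^j$ extending $d$, and it is open. The preimage of $d\K^{j-1}$ is the sum of $\K^{j-1}$ and a submodule of $R^s$, so it is closed.

(3) The slope decomposition gives $H^j(B^\bullet)=(H_0\otimes_{\OO(\V)}R)\oplus H_1$, where $H_0=H^j(\Yb(K),A_{\V,m})^{U\le h}$. The summands are the kernel and image of a polynomial in $U$, so they are stable under the $U_i$. The factor of slope $>h$ of the Fredholm determinant is a unit on the closed disc of radius $p^h$. Hence $\vartheta$ is invertible on $H_1$ \cite[Lemma 3.1]{Buz}, and $H_1$ has no Koszul homology. The $1-X_iU_i$ form a regular sequence on $H_0[X_1,\dots,X_k]$ with quotient $H_0$, and $R$ is flat over $\OO(\V)[X_1,\dots,X_k]$. So the spectral sequence of the Koszul complex degenerates and gives the formula.
\end{proof}

\subsection{The eigenvariety}
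By Proposition \ref{p:perfect}(1), the $W^j_{\V,\bh}$ are the sections of coherent sheaves $\mathscr M^j$ on $\W\times\A^k$. The \emph{eigenvariety} $\E$ is the relative spectrum of the coherent algebra generated by $\T$ in $\mathcal End(\bigoplus_j\mathscr M^j)$, and we regard the $\mathscr M^j$ as sheaves on $\E$. By part (3), these are the usual eigenvariety and sheaves of overconvergent cohomology. Put
$$W^j_\E=\Gamma(\E,\mathscr M^j)=\varprojlim_{\V,\bh}W^j_{\V,\bh}.$$

\section{Classes in Galois cohomology}\label{s:galois}
\subsection{Abel--Jacobi maps}
Let $\K^\bullet$ be a complex of Banach representations of $G_{E'}$ whose differentials have closed image. An invariant cocycle $y\in\K^{j+1}$ is \emph{geometrically trivial} if $y=db$ for some $b\in\K^j$. In that case we put
$$\AJ(y)=[\sigma\mapsto\sigma b-b]\in H^1(E',H^j(\K^\bullet)).$$
This depends only on the class of $y$ in $H^{j+1}((\K^\bullet)^{G_{E'}})$, and it is functorial in $\K^\bullet$. For $C^\bullet(V)$ with $V$ finite-dimensional, it is the usual Abel--Jacobi map from the Hochschild--Serre spectral sequence.

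The next lemma is a version of the familiar vanishing of Iwasawa cohomology in degree $0$.

\begin{lemma}\label{l:H0}
Let $W$ be a finite module over an affinoid algebra $R$, with a continuous $R$-linear action of $G_{E'}$. Then $\DD^\la(\Delta,W)^{G_{E'}}=0$.
\end{lemma}
\begin{proof}
By Krull's theorem $W$ embeds in the product of its quotients by powers of maximal ideals. So we may assume that $W$ is finite-dimensional. Choose $\sigma\in G_{E'}$ such that $a=\epsilon(\sigma)$ has infinite order. If $\omega$ is invariant and $\chi$ is a character of $\Delta$, then $\sigma\omega(\chi)=\chi(a)^{-1}\omega(\chi)$. Hence $\omega(\chi)=0$ unless $\chi(a)^{-1}$ is one of the finitely many eigenvalues of $\sigma$. The function $\chi\mapsto\chi(a)$ is non-constant on each component of the character space. So the Amice transform of $\omega$ vanishes, and $\omega=0$.
\end{proof}

\subsection{Distribution-valued classes}
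\begin{theorem}\label{t:general}
Fix a branching datum and $j\ge0$. There are canonical linear maps
$$H^{j+1}_\Iw(E')\longrightarrow H^1(E',\DD^\la(\Delta,W^j_\E)),\qquad z\mapsto\bz,$$
with the following properties.
\begin{enumerate}
\item[(1)] They commute with $\T$, translation by $\Delta$, corestriction and Galois conjugation.
\item[(2)] For every $(\V,\bh)$, the restriction of $\bz$ is the image of a canonical class $\bz_{\V,\bh}\in H^1(E',\DD_\bh(\Delta,W^j_{\V,\bh}))$, which also satisfies \textup{(1)}. It is represented by a cocycle whose norm is bounded independently of $z$ and $E'$.
\item[(3)] Let $E''\supset E'$, and let $\varphi\in\CC^\la$ be an eigenvector for $G_{E''}$ with character $\chi^{-1}$. Then $z(\varphi)$ is geometrically trivial in $\K^\bullet_{\V,\bh}(\chi)$, and
$$\int_\Delta\varphi\,\bz_{\V,\bh}=\AJ(z(\varphi))\quad\text{in }H^1(E'',W^j_{\V,\bh}(\chi)).$$
\end{enumerate}
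\end{theorem}
\begin{proof}
Represent $z$ by a cocycle in $C^{j+1}(\Lambda)^{G_{E'}}$. We first fix $(\V,\bh)$ and drop it from the notation.

\emph{Step 1: a map of complexes.} Define
$$\xi_z:P^0\to B^{j+1},\qquad\varphi X^\bn\mapsto X^\bn U^\bn z(\varphi).$$
By \eqref{e:U} and \eqref{e:z}, this map is $G_{E'}$-equivariant and has norm at most $1$. Its values are cocycles, and $\xi_z\circ X_i=X_iU_i\circ\xi_z$. It therefore induces equivariant maps $\Xi^{-s}:P^{-s}\to\K^{j+1-s}$ between the Koszul complexes, of norm at most $1$, with $d\Xi=\Xi d$.

\emph{Step 2: the obstruction vanishes.} The composite of $\Xi^0$ with the projection from cocycles to $W^{j+1}$ kills $dP^{-1}$. By \eqref{e:dual} it is an invariant element of $\DD_\bh(\Delta,W^{j+1})$, so it is zero by Lemma \ref{l:H0}. Thus $\Xi^0(P^0)\subset d\K^j$.

\emph{Step 3: the class.} Put $\overline\K=\K^j/d\K^{j-1}$, a Banach space by Proposition \ref{p:perfect}(2). By \eqref{e:dual} there is an exact sequence of $G_E$-modules
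$$0\to\DD_\bh(\Delta,W^j)\to\Hom(P^0,\overline\K)\xrightarrow{\ \delta\ }\Hom(P^0,\K^{j+1})\oplus\Hom(P^{-1},\overline\K),$$
where $\delta b=(d\circ b,b\circ d)$. We claim that $(\Xi^0,\Xi^{-1})=\delta b$ for some $b$. By Lemma \ref{l:res} we can write $P^0=dP^{-1}\oplus P'$. On $dP^{-1}\cong P^{-1}/dP^{-2}$, let $b$ be the map induced by $\Xi^{-1}$. This makes sense because $\Xi^{-1}d=d\Xi^{-2}$. On $P'$, let $b=s\circ\Xi^0$, where $s$ is a continuous $\Qp$-linear section of the surjection of Banach spaces $\overline\K\to d\K^j$. This proves the claim.

Let $\bz_{\V,\bh}$ be the class of the cocycle $\sigma\mapsto\sigma b-b$. It is independent of the choice of $b$. If $z=dw$ with $w$ invariant, we may take $b=\xi_w$, which is invariant. So $\bz_{\V,\bh}$ depends only on the cohomology class of $z$. The complement $P'$ and the section $s$ do not depend on $z$ or $E'$, which gives the bound in (2). The compatibilities in (1) are those of a connecting homomorphism.

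\emph{Step 4: specialisation.} Let $\varphi\in\CC_\bn$ be as in (3). Evaluating our cocycle at $\varphi$ gives $\sigma\mapsto\chi(\sigma)\sigma b_0-b_0$, where $b_0=b(\varphi X^\bn)$ satisfies $db_0=X^\bn U^\bn z(\varphi)$. Increase $m$ so that $z(\varphi)\in\K^{j+1}$. By \eqref{e:htpy}, the difference $db_0-z(\varphi)$ is the coboundary of an invariant element of $\K^j(\chi)$. This proves (3).

\emph{Step 5: gluing.} Let $\V'\subset\V$ and $\bh'\le\bh$. The maps $b$ attached to $(\V,\bh)$ and $(\V',\bh')$ induce two maps $P^0_\bh\to\overline\K_{\V',\bh'}$ with the same image under $\delta$. So the two classes agree in $H^1(E',\DD_\bh(\Delta,W^j_{\V',\bh'}))$.

Exhaust $\W$ by an increasing sequence of Weierstrass domains $\V_n$, and put $D_n=\DD^\la(\Delta,W^j_{\V_n,n})$. The maps $D_{n+1}\to D_n$ of Fr\'echet spaces have dense image, so $\varprojlim^1D_n=0$. If $c_n$ is a cocycle representing our class in $D_n$, then $c_{n+1}-c_n$ is the coboundary of some $a_n\in D_n$. Write $a_n=a'_n-a'_{n+1}$ and add the coboundary of $a'_n$ to $c_n$. The cocycles become compatible, and so define a class $\bz$ with values in $\varprojlim D_n=\DD^\la(\Delta,W^j_\E)$. Since $D_n^{G_{E'}}=0$ by Lemma \ref{l:H0}, a class with values in $\varprojlim D_n$ is determined by its images in the groups $H^1(E',D_n)$. Hence $\bz$ is canonical and satisfies (1).
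\end{proof}

By Remark \ref{r:sph}, the theorem applies to the spherical pairs of \cite[\S7.2]{Roc} whenever the abelian extension $E_\infty/E$ considered there is infinite.

\section{Application to \texorpdfstring{$\GSp_4$}{GSp4}}\label{s:gsp4}
We follow the conventions of \cite{LSZ}. Thus $G=\GSp_4$ is defined by the antidiagonal matrix with entries $(1,1,-1,-1)$ and has multiplier $\mu$. The subgroup $H=\GL_2\times_{\GL_1}\GL_2$ preserves the decomposition of the space of row vectors into $V_1=\langle e_1,e_4\rangle$ and $V_2=\langle e_2,e_3\rangle$. We take $E=\Q$, $e=3$, $Q_G$ the upper triangular Borel, and
$$\tau_1=\tau_\Si=\diag(p,p,1,1),\qquad\tau_2=\tau_\Kl=\diag(p^2,p,p,1).$$
The quotient $S$ is given by $\diag(t_1,\dots,t_4)\mapsto(t_4^{-1},t_3^{-1})$. The third weight variable of \cite{Roc} twists by characters of $\mu$, and is absorbed here into the cyclotomic variable.

Let $\Sigma$ be a finite set of primes, not containing $p$, outside which $K^p$ is the product of the $G(\Z_\ell)$. For $\ell\notin\Sigma\cup\{p\}$ let $T',T_1',R'\in\T$ be the double cosets of the inverses of $\diag(\ell,\ell,1,1)$, $\diag(\ell^2,\ell,\ell,1)$ and $\ell$. Put
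$$\mathcal P'_\ell(X)=1-T'X+\ell\big(T_1'+(\ell^2+1)R'\big)X^2-\ell^3T'R'X^3+\ell^6R'^2X^4.$$

\subsection{The branching datum}
Let $\Delta=\Gamma\times\Zp$, with $\Delta_1^0=1+2p\Zp$, $\Delta_2^0=\Zp$ and $\epsilon=(\chi_{\mathrm{cyc}},0)$. Put $\Gamma_n=1+p^n\Zp$. Let $Q_H^1\subset H(\Zp)$ be the group of pairs of matrices with bottom row $(0,1)$, and put $Q=\{(h,\mu(h)^{-1},0):h\in Q_H^1\}$.

For $g\in G$ let $d_{ij}(g)$ be the minor formed from the first two rows and the columns $i,j$. Put
$$\gamma(g)=d_{12}(g)/d_{23}(g),\qquad x(g)=g_{12}/g_{11}.$$
For $g\in J$, let $\kappa(g)$ be the value of $\kappa$ on the torus part of the decomposition $g=\overline nt\nu$. Define
$$F(\varphi)(g)=\begin{cases}\kappa(g)\,\varphi(\gamma(g),x(g))&\text{if }d_{23}(g)\in\Zp^\times,\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}
The pair $(Q,F)$ is a branching datum.
\end{lemma}
\begin{proof}
The functions $\gamma$ and $x$ are left invariant under lower triangular matrices, so $F(\varphi)\in A_\V$. Right translation by $h\in Q_H^1$ multiplies $g_{11}$, $g_{12}$ and $d_{23}$ by $\mu(h)$, multiplies $d_{12}$ by $\mu(h)^2$, and fixes $\kappa(g)$. This gives (F1).

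For (F2) let $m\ge2$, $t=\tau^{m+\bn}$ and $g(\nu)=t\nu t^{-1}g$. Identically in $\nu$, the upper right $2\times2$ block of $t\nu t^{-1}$ vanishes modulo $p^{m+n_1}$, and its first row is $(1,0,0,0)$ modulo $p^{m+n_2}$. Hence
$$d_{ij}(g(\nu))\equiv d_{ij}(g)\bmod p^{m+n_1},\qquad x(g(\nu))\equiv x(g)\bmod p^{m+n_2}.$$
Moreover $g(\nu)\equiv g\bmod p^m$. So for $\varphi\in\CC_\bn$, the function $F(\varphi)(g(\nu))$ is a restricted power series in $\nu$ of norm at most $\|\varphi\|_\bn$.
\end{proof}
The improved growth estimate comes from this computation: $\gamma$ is a function on the Siegel flag variety, and $x$ is a function on the Klingen flag variety.

\subsection{Eisenstein classes}
Fix integers $c_1,c_2>1$ prime to $6p$ and to $\Sigma$. Let $\A'$ be the finite ad\`eles away from $pc_1c_2$. All levels and test data are spherical at the primes dividing $c_1c_2$.

Let $\phi_1,\phi_2$ be $\Z$-valued Schwartz functions on $\A'^2$. The Siegel units ${}_{c_i}g$ attached to $\phi_i\otimes\ch((0,1)+p^s\Zp^2)$ are norm-compatible in $s\ge1$ \cite[\S\S1--2]{Kat}, \cite[\S7.1]{LSZ}. Their Kummer classes define the Eisenstein--Iwasawa classes. The cup product of the two extends to an $H(\A')$-equivariant linear map
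$$\EI:\mathcal S(\A'^4,\Qp)\to\varinjlim_{K_H}H^2\big(Y_H(K_HH(\Zp)),\Zp[[H(\Zp)/Q_H^1]](2)\big)\otimes\Q.$$
A $\Zp$-valued $K_H$-invariant function $\phi$ is a $\Zp$-linear combination of traces to $K_H$ of functions $\ch(D_1\times D_2)$, where each trace is taken from the stabiliser of $D_1$ and $D_2$. So $\EI(\phi)$ comes from an integral class of level $K_H$.

A \emph{test function} is a locally constant function $\Phi:\A'^4\times G(\A')\to\Zp$ which satisfies $\Phi(v,hg)=\Phi(vh,g)$ for $h\in H(\A')$ and has compact support modulo $H(\A')$. This way of recording integral test data is taken from \cite{CFL}. If $\Phi$ is right invariant under a neat level $K'$, put
$$\mathcal Z(\Phi)=\sum_{g\in H(\A')\backslash G(\A')/K'}\iota_{g,*}\EI(\Phi(\cdot,g))\in H^4\big(Y(K'J),\Zp[[J/Q_H^1]](3)\big)\otimes\Q.$$
Here $\iota_g$ is the map $y\mapsto yg$ from tame level $H\cap gK'g^{-1}$ to tame level $K'$, and we pass from $G(\Zp)$ to $J$ by Shapiro's lemma. The class $\mathcal Z(\Phi)$ is integral. As in \cite[\S8]{LSZ}, base change for Gysin maps shows that $\mathcal Z$ is compatible with shrinking $K'$ and is $G(\A')$-equivariant.

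Let $M$ be prime to $pc_1c_2$ and to $\Sigma$, and put $K^p[M]=\{g\in K^p:\mu(g)\equiv1\bmod M\}$. The Weil pairing gives a map $\zeta$ from $Y_\infty$ to the scheme of generators of $\widehat\Z(1)$. It satisfies
\begin{equation}\label{e:weil}
\zeta(yg)=\zeta(y)^{1/a}\qquad\text{if }\mu(g)\in\Q_{>0}\,a\text{ with }a\in\widehat\Z^\times.
\end{equation}
Its graph identifies $Y(K^p[M]J)$ with $Y(K)_{\Q(\mu_M)}$, and gives a map of sheaves $\Zp[[J/Q_H^1]]\to\Zp[[(J\times\Gamma)/Q]]\subset\Lambda$. If $\Phi$ is $K^p[M]$-invariant, we thus obtain from $\mathcal Z(\Phi)$ a class
$$z_\Phi\in H^4_\Iw(\Q(\mu_M)).$$
It is well defined up to torsion, which is killed by the maps of Theorem \ref{t:general}.

\subsection{Lemma--Flach classes over the eigenvariety}
Let $\lambda=(r_1,r_2)$ with $r_1\ge r_2\ge0$, and let $V_\lambda\subset A_\lambda$ be the algebraic representation of this highest weight. For $0\le q\le r_2$ and $0\le r\le r_1-r_2$, it contains
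\begin{equation}\label{e:f}
f^{[q,r]}=g_{11}^{r_1-r_2-r}g_{12}^r\,d_{12}^{r_2-q}d_{23}^q\,\mu^{-r_1-r_2}=\lambda(g)\gamma(g)^{-q}x(g)^r.
\end{equation}
This is a highest weight vector for $H$, of weight $(t_1,t_2)=(r_1-q-r,r_2-q+r)$. We use it to normalise the branching map. It is fixed by $Q$ in $V_\lambda(-q)$, on which $a\in\Gamma$ acts by $a^{-q}$.

Let $O\subset J\times\Gamma$ be an open subgroup containing $Q$. By Shapiro's lemma, $z_\Phi$ is a class of level $O$ with coefficients in $\Zp[[O/Q]](3)$. Let $z^{[q,r]}_O$ be its image under the map of coefficients $g\mapsto gf^{[q,r]}$. By a theorem of Kings \cite{Kin} (see \cite[\S9]{LSZ}), the moments of the Eisenstein--Iwasawa classes are the \'etale Eisenstein classes. Hence $z_O^{[q,r]}$ is the pushforward to level $O$, along the branching map, of ${}_{c_1,c_2}\mathrm{Eis}^{t_1,t_2}$ with Schwartz function $\ch((0,1)+p^s\Zp^2)^{\otimes2}$ at $p$, for $s\gg0$.

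For a locally constant, compactly supported function $\xi$ on $(G(\Qp)\times\Gamma)/Q$, choose $O$ fixing $\xi$ on the right and put
$$\LE^{[q,r]}_\Phi(\xi)=\sum_{g\in(G(\Qp)\times\Gamma)/O}\xi(g)\,g\,z_O^{[q,r]}\ \in\ \varinjlim_{K_p,n}H^4\big(Y(K^pK_p)_{\Q(\mu_{Mp^n})},V_\lambda(3-q)\big).$$
This is independent of $O$, since the $z_O^{[q,r]}$ are compatible under traces. These are the \emph{Lemma--Eisenstein classes} of \cite[\S8]{LSZ}. Let $u=\begin{psmallmatrix}1&-1\\0&1\end{psmallmatrix}$, written in $2\times2$ blocks. The classes forming the cyclotomic tower at Iwahori level are
$$z^{[q,r]}_{\Phi,n}=\LE_\Phi^{[q,r]}\big(\ch((J\times\Gamma_n)\tau_\Si^{-n}uQ)\big)\in H^4\big(Y(K)_{\Q(\mu_{Mp^n})},V_\lambda(3-q)\big),\qquad n\ge1.$$

Now let $\kappa=\lambda\psi$ with $\psi$ of finite order, and let $A^\infty_\psi\subset A_\psi$ be the locally constant functions. Evaluation at $1$ identifies cohomology of level $J$ with coefficients in $V_\lambda\otimes A_\psi^\infty$ with the $\psi^{-1}$-eigenspace for $\overline Q_G\cap J$ in the direct limit over $K_p$ of cohomology with coefficients in $V_\lambda$. The product map $V_\lambda\otimes A_\psi^\infty\hookrightarrow A_\kappa$ therefore induces maps $\beta$ from this classical cohomology to that of $\K^\bullet_{\kappa,\bh}$. We normalise the classical operators $U_i$ so that $\beta$ commutes with them. No factor is needed for $U_\Si$, since $\lambda(\tau_\Si)=1$.

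\begin{theorem}\label{t:interp}
Let $p$ be any prime and $\Phi$ any $K^p[M]$-invariant test function. There is a canonical class
$$\bz_\Phi\in H^1\big(\Q(\mu_M),\DD^\la(\Gamma\times\Zp,W^3_\E)\big)$$
with the following properties, for every $\bh=(h_\Si,h_\Kl)$.
\begin{enumerate}
\item[(1)] For every $\V$, the restriction of $\bz_\Phi$ comes from a class $\bz_{\Phi,\V,\bh}$ with values in $\DD_\bh(\Gamma\times\Zp,W^3_{\V,\bh})$, represented by a cocycle bounded independently of $M$ and $\Phi$.
\item[(2)] Let $\kappa=\lambda\psi$, $q$ and $r$ be as above, and let $\varphi_0$ be a locally constant $\Gamma_n$-invariant function on $\Gamma\times\Zp$. Put $\xi(g,a)=F_\psi(a^{-1}\varphi_0)(g)$ on $J\times\Gamma$, extended by zero. Then $\beta\LE_\Phi^{[q,r]}(\xi)$ is geometrically trivial, and
$$\int\gamma^{-q}x^r\varphi_0\ \bz_{\Phi,\kappa,\bh}=\AJ\big(\beta\LE_\Phi^{[q,r]}(\xi)\big)\quad\text{in }H^1\big(\Q(\mu_{Mp^n}),W^3_{\kappa,\bh}(-q)\big).$$
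\item[(3)] In particular, for $n\ge1$,
$$\int_{\Gamma_n\times\Zp}\gamma^{-q}x^r\ \bz_{\Phi,\lambda,\bh}=U_\Si^{-n}\AJ\big(\beta z^{[q,r]}_{\Phi,n}\big).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{t:general} to $z_\Phi$ with $j=3$. This gives the class and (1).

For (2), put $\varphi=\gamma^{-q}x^r\varphi_0$. By \eqref{e:f}, the map $\theta_\varphi$ sends $(g,a)\in J\times\Gamma$ to
$$a^{-q}gf^{[q,r]}\otimes gF_\psi(a^{-1}\varphi_0)\in V_\lambda\otimes A_\psi^\infty.$$
Evaluating the second factor at $1$ gives the map of coefficients $(g,a)\mapsto\xi(g,a)\cdot(g,a)f^{[q,r]}$. For any locally constant $\xi$ on $(J\times\Gamma)/Q$, this map sends $z_\Phi$, pulled back to a sufficiently small level, to $\LE_\Phi^{[q,r]}(\xi)$. Indeed, for $\xi=\ch(O)$ this is the definition of $z_O^{[q,r]}$, and the general case follows by translation and linearity. Hence $z_\Phi(\varphi)=\beta\LE^{[q,r]}_\Phi(\xi)$, and Theorem \ref{t:general}(3) applies.

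For (3) take $\psi=1$ and $\varphi_0=\ch(\Gamma_n\times\Zp)$. Then $\xi$ is the characteristic function of the set of $(g,a)\in J\times\Gamma$ with $a\gamma(g)\in\Gamma_n$. This set is stable under $Q$ on the right and under $J'\times\Gamma_n$ on the left, where $J'=J\cap\tau_\Si^nJ\tau_\Si^{-n}$. Using these actions we can arrange first that $a=1$, then that $g$ lies in the unipotent radical of the Siegel parabolic, and finally that $g=\begin{psmallmatrix}1&y\\0&1\end{psmallmatrix}$ with $y$ scalar. As $\gamma(g)=-1/y$, the set equals $(J'\times\Gamma_n)uQ$. Therefore
$$U_\Si^n\xi=\sum_{g\in J/\tau_\Si^{-n}J'\tau_\Si^n}g\tau_\Si^{-n}\xi=\ch\big((J\times\Gamma_n)\tau_\Si^{-n}uQ\big),$$
because the summands are supported in distinct cosets of $J\times\Gamma$. So $U_\Si^n\LE_\Phi^{[q,r]}(\xi)=z^{[q,r]}_{\Phi,n}$.
\end{proof}

\begin{remark}
Suppose that an eigensystem $\fm$ of $\T$ does not occur in classical $H^4$, as is assumed in \cite{LSZ} and \cite{Roc}. Then some $T\notin\fm$ makes the Lemma--Eisenstein class $y$ geometrically trivial, and the Lemma--Flach class is the $\fm$-part of $T^{-1}\AJ(Ty)$. By functoriality of $\AJ$, the $\fm$-part of $\AJ(\beta y)$ is the image of this class under $\beta$. At a non-critical point, $\beta$ is an isomorphism by definition.
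\end{remark}

\subsection{Norm relations}
Fix a $K^p$-invariant test function $\Phi_\Sigma$ at the primes of $\Sigma$. For squarefree $M$ put $\Phi_M=\Phi_\Sigma\otimes\bigotimes_{\ell\mid M}\Phi^1_\ell\otimes\bigotimes_{\ell\nmid M}\Phi^0_\ell$, with the local functions of Appendix \ref{app}, and let $\bz_M=\bz_{\Phi_M}$. For $\ell\nmid Mp$, let $\sigma_\ell$ be the operator induced by the arithmetic Frobenius of $\Q(\mu_{Mp^\infty})$. It is the composite of a Galois conjugation and a translation by an element of $\Gamma$.

\begin{theorem}\label{t:ES}
For every prime $\ell\notin\Sigma$ not dividing $Mpc_1c_2$,
$$\mathrm{cores}^{\Q(\mu_{M\ell})}_{\Q(\mu_M)}\bz_{M\ell}=\mathcal P'_\ell(\ell^{-1}\sigma_\ell^{-1})\,\bz_M.$$
The same relation holds for the tempered classes of Theorem \ref{t:interp}\textup{(1)}.
\end{theorem}
\begin{proof}
By Proposition \ref{p:tame} and the equivariance of $\mathcal Z$, the trace of $\mathcal Z(\Phi_{M\ell})$ to level $K^p[M]$ is $\mathcal P'_\ell(\ell^{-1})\mathcal Z(\Phi_M)$. The coefficient of $X^i$ in $\mathcal P'_\ell$ is supported on elements whose multiplier has valuation $-i$. By \eqref{e:weil}, the graph of $\zeta$ intertwines it with the same operator multiplied by $\sigma_\ell^{-i}$. So the relation holds for the classes $z_{\Phi_M}$, and we apply Theorem \ref{t:general}(1) and (2).
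\end{proof}

\subsection{Critical points}
In this subsection we extend scalars to $\overline\Q_p$ when needed. Call an eigensystem $\fm:\T\to\overline\Q_p$ \emph{large} if there is a continuous $\rho:G_\Q\to\GSp_4(\overline\Q_p)$ such that the Zariski closure of its image contains $\Sp_4$, and
$$\det(1-X\rho(\mathrm{Frob}_\ell))=\fm(\mathcal P'_\ell(X))$$
for almost all $\ell$, where $\mathrm{Frob}_\ell$ is an arithmetic Frobenius. A subscript $\fm$ denotes the generalised eigenspace. For $\kappa=\lambda\psi$, let $W^{\mathrm{cl}}_{\kappa,\bh}$ be the slope $\le\bh$ part of $H^3(\Yb(K),V_\lambda\otimes A^\infty_\psi(3))$.

\begin{theorem}\label{t:large}
Let $\fm$ be large, and let $\kappa\in\V$ and $\bh$ be arbitrary.
\begin{enumerate}
\item[(1)] We have $(W^j_{\kappa,\bh})_\fm=0$ for $j\ne3$. The sheaf $\mathscr M^3$ is flat over $\W$ at the points above $(\kappa,\fm)$, and $(W^3_{\V,\bh}\otimes_{\OO(\V)}k(\kappa))_\fm=(W^3_{\kappa,\bh})_\fm$.
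\item[(2)] If $\kappa=\lambda\psi$, then $\beta:(W^{\mathrm{cl}}_{\kappa,\bh})_\fm\to(W^3_{\kappa,\bh})_\fm$ is injective. After any Tate twist, it induces an injection on $H^1(E',-)$ for every abelian number field $E'$.
\end{enumerate}
\end{theorem}

The proof uses the divisor of products of elliptic curves, which Weissauer and Tilouine--Urban \cite{TU} used to study $H^2$. Put $G_0=\mathrm{Gal}(\overline\Q/\Q^{\mathrm{ab}})$. Let $\fa\subset\Z[G_0]$ be the two-sided ideal generated by the Capelli elements
$$\sum_{\pi\in S_7}\mathrm{sgn}(\pi)\,x_{\pi(1)}y_1x_{\pi(2)}y_2\cdots y_6x_{\pi(7)},\qquad x_i=\sigma_i-\sigma_i^{-1},\quad\sigma_i,y_i\in G_0.$$

\begin{lemma}\label{l:capelli}
The ideal $\fa$ annihilates the tensor product of any two representations $G_0\to\mathrm{SL}_2(\overline\Q_p)$. No power of $\fa$ annihilates an irreducible representation $G_0\to\Sp_4(\overline\Q_p)$.
\end{lemma}
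\begin{proof}
In the first case the $x_i$ lie in $\mathfrak{so}_4$, which has dimension $6$, and the expression is alternating in seven of them.

In the second case the image of $G_0$ spans the matrix algebra. Since $\sigma^{-1}$ is the adjoint of $\sigma$, the elements $\sigma-\sigma^{-1}$ span $\mathfrak{sp}_4$, which has dimension $10$. Choose the $x_i$ linearly independent, and choose positions $(a_i,b_i)$ with $\det((x_j)_{a_ib_i})\ne0$. By linearity we may replace $y_i$ by the elementary matrix in position $(b_i,a_{i+1})$. The $(a_1,b_7)$ entry of the sum is then this determinant. So $\fa$ spans a non-zero ideal of the matrix algebra, which must be the whole algebra.
\end{proof}

\begin{lemma}\label{l:small}
There are integers $d,n\ge1$ such that $d\fa^n$ annihilates $H^j(\Yb(K),A)$ for all $j\ne3$ and all discrete $J$-modules $A$ killed by a power of $p$.
\end{lemma}
\begin{proof}
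By restriction and corestriction we may assume that $K^p$ is a principal congruence subgroup, at the cost of the factor $d$. Call a family of $G_0$-modules \emph{small} if a single power of $\fa$ annihilates all its members. We use the following consequence of the Hochschild--Serre spectral sequence, valid with or without compact supports. If the $\Z/p^s$-cohomology of a tower of Galois covers over $\Q^{\mathrm{ab}}$ is small in degrees $\le j$, then so is $H^j$ of the base with coefficients in the $p$-power torsion sheaves that become constant in the tower.

For $D\ge3$, let $C_D$ and $Y_D$ be the moduli spaces over $\Q^{\mathrm{ab}}$ of elliptic curves and of principally polarised abelian surfaces, with symplectic level $D$ structure. Below, cohomology is geometric and smallness is uniform in $D$ and $s$.

The $\Zp$-cohomology of $C_D$, with or without supports, is free. By Eichler--Shimura theory, over $\overline\Q_p$ it has a two-step filtration whose graded pieces are summands of sums of representations $G_0\to\mathrm{SL}_2(\overline\Q_p)$. By the K\"unneth formula and Lemma \ref{l:capelli}, the $\Z/p^s$-cohomology of $C_D$ and of $C_D\times C_D$ is small, with or without supports.

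The locus $Z_D\subset Y_D$ of products of elliptic curves is a disjoint union of copies of $C_D\times C_D$. Its complement is finite over the coarse moduli space of genus $2$ curves, which is affine \cite{Igu}. By Artin's vanishing theorem, $H^j_c(Y_D,\Z/p^s)$ injects into $H^j_c(Z_D,\Z/p^s)$ for $j\le2$, so it is small.

Let $\jmath$ be the inclusion of $Y_D$ in its minimal compactification. The boundary strata are copies of $C_D$ and rational points. By Pink's theorem \cite[Theorem 4.2.1]{Pin}, the restrictions of the $R^b\jmath_*\Z/p^s$ to the strata come from representations of their level groups. So they become constant on covers $C_{D'}$ of the curves, and are constant at the points. Hence the boundary cohomology is small in degrees $\le2$, and so is $H^j(Y_D,\Z/p^s)$ for $j\le2$. This proves the lemma for $j\le2$.

For $j\ge4$, let $Z\subset Y(K)$ be the locus of products, which is a smooth divisor. By Artin's theorem, the Gysin map $H^{j-2}(\overline Z,A(-1))\to H^j(\Yb(K),A)$ is surjective. Its source is small, by the case of the surfaces $Z_D$.
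\end{proof}

We pass to characteristic $0$ by the following observation.
\begin{itemize}
\item[($*$)] Let $A$ be a Banach representation of $J$. If $t\in\T[G_\Q]$ annihilates $H^j(\Yb(K),A^\circ/p^s(3))$ for all $s$, then it annihilates the image of $H^j(\Yb(K),A(3))$ under any equivariant map to a finite-dimensional space that is bounded on $H^j(\Yb(K),A^\circ(3))$.
\end{itemize}
Indeed, $t$ sends $H^j(\Yb(K),A^\circ(3))$ into $p^sH^j(\Yb(K),A^\circ(3))$ for every $s$. This applies to the surjections onto $W^j_{\kappa,\bh}$ and $W^{\mathrm{cl}}_{\kappa,\bh}$. For the latter we take $A=A':=V_\lambda\otimes(A^\infty_\psi\cap A_{\psi,m})$. This space is finite-dimensional, and by \eqref{e:U} it has the same finite slope cohomology as $V_\lambda\otimes A_\psi^\infty$.

The next lemma uses the congruence relation in a standard way, compare \cite{Nek}.

\begin{lemma}\label{l:ES}
If $\fm$ is large, every Jordan--H\"older factor of $(W^j_{\kappa,\bh})_\fm$ or $(W^{\mathrm{cl}}_{\kappa,\bh})_\fm$, as a representation of $G_0$, is isomorphic to $\rho|_{G_0}$. This representation is irreducible and has values in $\Sp_4$.
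\end{lemma}
\begin{proof}
The Eichler--Shimura relation gives, for almost all $\ell$, an integer $d_\ell\ne0$ such that $d_\ell\mathcal P'_\ell(\mathrm{Frob}_\ell^{-1})$ annihilates $H^j(\Yb(K^pK_p),\Zp(3))$ for all $j$ and $K_p$. See \cite[VII.4]{FC}, or \cite[Theorem III]{DHKZ}, which treats Iwahori level at $\ell$ and so allows us to take the index of the Iwahori subgroup for $d_\ell$. The square of this operator annihilates cohomology with coefficients in $\Z/p^s(3)$. By the Hochschild--Serre spectral sequence and ($*$), the operator $\mathcal P'_\ell(\mathrm{Frob}_\ell^{-1})$ is nilpotent on the spaces in the lemma.

Let $V$ be an irreducible $\T[G_\Q]$-subquotient of one of them, and let $\mathbf G$ be the Zariski closure of the image of $G_\Q$ in $\GSp_4\times\GL(V)$. By Chebotarev's theorem, for every $(g,g')\in\mathbf G$ each eigenvalue of $g'$ is an eigenvalue of $g$. The kernel of $\mathbf G\to\GSp_4$ is therefore a unipotent normal subgroup. It is trivial because $V$ is irreducible. Thus $\Sp_4\subset\mathbf G\subset\GSp_4$, and the weights of $\Sp_4$ on $V$ are weights of the standard representation. So $V|_{\Sp_4}$ is a sum of copies of the standard representation. Finally, the image of $G_0$ is Zariski dense in the derived group $\Sp_4$ of $\mathbf G$.
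\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
(1) Let $j\ne3$. By Lemma \ref{l:small} and ($*$), a power of $\fa$ annihilates $W^j_{\kappa,\bh}$. By Lemmas \ref{l:capelli} and \ref{l:ES}, its $\fm$-part is zero. Proposition \ref{p:perfect}(1) gives a $\T$-equivariant spectral sequence
$$\mathrm{Tor}_{-i}^{\OO(\V)}(W^j_{\V,\bh},k(\kappa))\Longrightarrow W^{i+j}_{\kappa,\bh}.$$
Localise it at a point above $(\kappa,\fm)$. Nakayama's lemma and descending induction show that $W^j_{\V,\bh}$ vanishes there for $j>3$. This gives the base change statement. It also shows that $\mathrm{Tor}_1(W^3_{\V,\bh},k(\kappa))$ is locally a quotient of $W^2_{\kappa,\bh}$, hence zero. The local criterion for flatness now applies.

(2) The kernel of $H^3(\Yb(K),A'(3))\to H^3(\Yb(K),A_{\kappa,m}(3))$ is the image of $H^2(\Yb(K),(A_{\kappa,m}/A')(3))$. By Lemma \ref{l:small} and ($*$), it is annihilated by a power of $\fa$. By Lemmas \ref{l:capelli} and \ref{l:ES}, it meets $(W^{\mathrm{cl}}_{\kappa,\bh})_\fm$ trivially. In view of Proposition \ref{p:perfect}(3), this means that $\beta$ is injective. By Lemma \ref{l:ES}, the cokernel of $\beta$ has no $G_0$-invariants, and neither do its Tate twists. The long exact sequence of Galois cohomology gives the last assertion.
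\end{proof}

\begin{appendices}
\section{The local norm relation}\label{app}
The tame norm relations for $\GSp_4$ are proved in \cite{LSZ} after projection to an automorphic representation. We need a relation between test functions, of the kind established by Shah \cite{Sha}. For completeness we give a short proof, using the fixed point argument behind the Brauer homomorphism of \cite{TV}.

In this appendix $G$ and $H$ denote groups of $\Q_\ell$-points, $K=G(\Z_\ell)$, and $K[\ell]=\{g\in K:\mu(g)\equiv1\bmod\ell\}$. Local test functions are the locally constant, compactly supported functions on $\mathcal X=H\backslash(\Q_\ell^4\times G)$, where $h(v,g)=(vh^{-1},hg)$. A $K$-invariant test function is an $H$-invariant function of a vector $v$ and a lattice $\LL=\Z_\ell^4g^{-1}$, which is self-dual up to a scalar. Let $\Phi^0_\ell(v,\LL)$ be $1$ if $v\in\LL$ and $\LL=(\LL\cap V_1)\oplus(\LL\cap V_2)$, and $0$ otherwise. This is the spherical test datum.

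\begin{proposition}\label{p:tame}
There is a $\Z[1/\ell]$-valued, $K[\ell]$-invariant test function $\Phi^1_\ell$ such that
$$\sum_{g\in K/K[\ell]}g\Phi^1_\ell=\mathcal P'_\ell(\ell^{-1})\Phi^0_\ell.$$
\end{proposition}
\begin{proof}
Let $\Psi$ be the right-hand side. We claim that $\Psi(v,\LL)\equiv0\bmod(\ell-1)$ whenever some $h\in H$ with $\mu(h)\not\equiv1\bmod\ell$ fixes both $v$ and $\LL$.

Granting this, let $\mathcal X_1$ be the compact open set on which $\Psi\not\equiv0\bmod(\ell-1)$. Then $K/K[\ell]$ acts freely on the profinite set $\mathcal X_1/K[\ell]$, so it has a compact open fundamental domain. Take $\Phi^1_\ell$ to be $\Psi$ on the preimage of this domain, $0$ on the rest of $\mathcal X_1$, and $\Psi/(\ell-1)$ outside $\mathcal X_1$.

To prove the claim, we first arrange that $h$ has eigenvalues $1$ and $\zeta$ on both $V_1$ and $V_2$, where $1\ne\zeta\in\mu_{\ell-1}$. If both components of $v=(v_1,v_2)$ are non-zero, replace $h$ by $\lim h^{\ell^n}$. Otherwise suppose, say, that $v_1=0$, and put $\LL_i=\LL\cap V_i$. By self-duality, the projection of $\LL$ to $V_i$ is homothetic to $\LL_i$. So $\LL$ is the graph of an isomorphism $\ell^{-s}\LL_1/\LL_1\cong\ell^{-s}\LL_2/\LL_2$ for some $s\ge0$. Lift it to an isomorphism $\LL_1\cong\LL_2$. Choose an automorphism of $\LL_2$ which fixes $v_2$ and has eigenvalues $1,\zeta$, and transport it to $\LL_1$. The resulting pair is the required $h$.

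The eigenspaces $W_0\ni v$ and $W_1$ of $h$ are Lagrangian. Let $\eta$ be the cocharacter of $H$ acting with weight $i$ on $W_i$. Call a lattice \emph{graded} if it is the sum of its intersections with $W_0$ and $W_1$. Since $\zeta'-1$ is a unit for every $1\ne\zeta'\in\mu_{\ell-1}$, the lattice $\LL$ is graded, and $\eta(\mu_{\ell-1})$ acts freely on the lattices that are not graded. The function $f=\Phi^0_\ell(v,\cdot)$ is invariant under $\eta(\Q_\ell^\times)$. Hence, modulo $\ell-1$, only graded sublattices of $\LL$ contribute to $\Psi(v,\LL)$.

Consider three commuting operators on functions of graded lattices. Let $A$ and $B$ multiply the components in $W_1$ and $W_0$, respectively, by $\ell$. Let $D$ sum over the graded sublattices, self-dual up to a scalar, in which both components have index $\ell$. Comparing elementary divisors, the graded parts of $T'$, $T'_1$ and $R'$ are $A+B+D$, $(A+B)D$ and $AB$. So the graded part of $\mathcal P'_\ell(\ell^{-1})$ is congruent modulo $\ell-1$ to
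$$1-(A+B+D)+\big((A+B)D+2AB\big)-AB(A+B+D)+A^2B^2=(1-D+AB)(1-B)(1-A).$$
This annihilates $f$, because $A$ is translation by $\eta(\ell)$.
\end{proof}
\end{appendices}

\end{document}
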